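\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Oh{\mathcal{O}}
\newcommand\E{\mathcal{E}}
\newcommand\Ng{\mathcal{N}}
\newcommand\D{\partial}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\supp{supp}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Sharp resolvent estimates on manifolds with cusps]{Sharp resolvent estimates for nontrapping manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider manifolds with a cusp and a funnel on which every geodesic reaches the funnel. We show that in any strip below the real axis the continued cutoff resolvent has norm comparable to $|\sigma|^{-1+2|\im\sigma|}$ at high energy. For Gevrey metrics the estimate extends to a polynomially large region. The dynamical condition is also necessary. On surfaces it is equivalent to the absence of simple closed geodesics. In every higher dimension we construct a manifold with no bounded geodesics whose resolvent loses almost a full power on the real axis.
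\end{abstract}

\maketitle
\addtocounter{section}{1}

The growth of the resolvent below the continuous spectrum records how long a wave can take to come back to a bounded region. A cusp can detain a wave of frequency $\sigma$ for a time $2\log\sigma$, even if no geodesic is trapped. We determine exactly when this delay governs the resolvent.

\medskip
\noindent\textbf{Example.} Perturb the metric of the parabolic cylinder $\langle z\mapsto z+1\rangle\backslash\mathbb H^2$ on a compact set, without creating a simple closed geodesic. Theorems \ref{t:main} and \ref{t:conv} below give the order of growth of the resolvent of this surface in every strip.

\medskip
More generally, let $(X,g)$ be an $(n+1)$-dimensional manifold with a cusp and a funnel, as in \S\ref{s:ass}. Put $P=\Delta-n^2/4$, where $\Delta\ge0$, and $R(\sigma)=(P-\sigma^2)^{-1}$ for $\im\sigma>0$. Our dynamical condition is:
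\begin{equation}\tag{E}\label{E}
\text{every geodesic goes to infinity in the funnel in at least one time direction.}
\end{equation}
Datchev \cite{D} proved that $\chi R(\sigma)\chi$, $\chi\in C_0^\infty(X)$, continues holomorphically to arbitrarily wide strips at high energy, with
\begin{equation}\label{e:old}
\|\chi R(\sigma)\chi\|_{L^2\to L^2}\le C|\sigma|^{-1+M_0|\im\sigma|}
\end{equation}
for an unspecified $M_0$ which may depend on $X$ and $\chi$. He assumes that no geodesic is bounded, and also that no geodesic visits the cusp twice. Together these assumptions amount to \eqref{E}; see \S\ref{s:dyn}. For the exact metric $dr^2+e^{2r}dS$ he showed, using Bessel functions, that $M_0\ge2$.

\begin{thm}\label{t:main}
Assume \eqref{E}, and let $\chi\in C_0^\infty(X)$. There is $C>0$ with the following property. For each $M>0$ there is $\sigma_M$ such that $\chi R(\sigma)\chi$ continues holomorphically to $\{|\re\sigma|\ge\sigma_M,\ -M\le\im\sigma\le0\}$, and there
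\begin{equation}\label{e:up}
\|\chi R(\sigma)\chi\|_{L^2\to L^2}\le Ce^{C|\im\sigma|}\,|\sigma|^{-1+2|\im\sigma|}.
\end{equation}
If $\chi=1$ on a sufficiently large compact set, then at every point of this region also
\begin{equation}\label{e:low}
\|\chi R(\sigma)\chi\|_{L^2\to L^2}\ge C^{-1}e^{-C|\im\sigma|}\,|\sigma|^{-1+2|\im\sigma|}.
\end{equation}
If $g$ is Gevrey of order $s>1$, the continuation and both bounds hold in
\begin{equation}\label{e:gev}
|\re\sigma|\ge C,\qquad 0\le-\im\sigma\le\frac{|\re\sigma|^{1/s}}{C\log|\re\sigma|}.
\end{equation}
\end{thm}

Thus the best exponent in \eqref{e:old} is $M_0=2$, on every manifold to which \cite{D} applies. It is natural to ask whether \eqref{E} can be relaxed to the usual nontrapping condition, that no geodesic is bounded. The next two theorems show that it can for surfaces, and that it cannot in any higher dimension.

\begin{thm}\label{t:conv}
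\textup{(i)} Suppose there is $M>n/4$ such that, for every $\chi\in C_0^\infty(X)$, the operator $\chi R(\sigma)\chi$ continues holomorphically to a region $\{\re\sigma\ge C,\ -M\le\im\sigma\le0\}$ and is $\Oh(|\sigma|^{-1+2|\im\sigma|})$ there. Then \eqref{E} holds.

\textup{(ii)} If $\dim X=2$, the following are equivalent: \eqref{E} holds; $X$ has no simple closed geodesic; $\|\chi R(\sigma)\chi\|=\Oh(\sigma^{-1})$ as $\sigma\to+\infty$ along $\R$, for every $\chi\in C_0^\infty(X)$.
\end{thm}

\begin{thm}\label{t:ex}
Let $n\ge2$, and let $\omega$ be a positive function with $\omega(\sigma)\to\infty$ as $\sigma\to\infty$. There is a smooth compactly supported metric perturbation of a parabolic cylinder $\Z^n\backslash\mathbb H^{n+1}$ which has no bounded geodesic, and for which
\[
\|\chi R(\sigma_j)\chi\|_{L^2\to L^2}\ge1/\omega(\sigma_j)
\]
for some $\chi\in C_0^\infty(X)$ and some real $\sigma_j\to\infty$.
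\end{thm}

A polynomial bound in any strip implies the bound $\Oh(\sigma^{-1}\log\sigma)$ on the real axis, by the semiclassical maximum principle \cite[Lemma 4.7]{Bu}. So for $\omega=\log$ the manifold of Theorem \ref{t:ex} has no polynomial resolvent bound in any strip.

Polynomial resonance free regions for Gevrey problems without cusps are due to Bardos--Lebeau--Rauch \cite{BLR} and Rouleux \cite{Ro}. For the present manifolds, \cite{D} gives strips and suggests a region of width $\log\log|\sigma|$ for surfaces of revolution. (An earlier preprint, arXiv:0910.5283, announced a logarithmic region. The published paper claims only strips, and we do not use the preprint.) Some regularity is needed even for strips: Datchev--Kang--Kessler \cite{DKK} found nonsmooth nontrapping surfaces of revolution with a cusp which have infinitely many resonances in a strip. We do not prove that \eqref{e:gev} is maximal, and we do not decide whether the manifolds of Theorem \ref{t:ex} have resonances approaching the real axis.

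In \S\ref{s:prelim} we state the assumptions. In \S\ref{s:ends} we solve the separated equations in the ends by the complex WKB method, along contours similar to those used for complex scaling in \cite{Z,D}. The main output is that the cusp reflects the mode of frequency $\lambda_m$ with a coefficient of size $(|\sigma|/\lambda_m)^{2|\im\sigma|}$. In \S\ref{s:up} we show that this factor is paid only once. In place of the resolvent gluing of \cite{D} we truncate a solution mode by mode and apply a finite time parametrix in the manner of Vainberg \cite{V}. In \S\ref{s:low} we prove \eqref{e:low}, in \S\ref{s:nec} Theorem \ref{t:conv}, and in \S\ref{s:ex} Theorem \ref{t:ex}.

\section{Preliminaries}\label{s:prelim}

\subsection{Assumptions}\label{s:ass}
The geometric setting is that of \cite{D}. Let $S$ be a compact connected $n$-manifold without boundary, let $X=\R_r\times S$, and let $g$ be a smooth metric with
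\[
g=dr^2+e^{2(r+\beta(r))}dS_\pm\qquad\text{on }\{\pm r>r_0\},
\]
where $dS_\pm$ are metrics on $S$. The end $r<-r_0$ is the cusp and the end $r>r_0$ is the funnel. The real function $\beta$ extends to a bounded holomorphic function on $\{|z|>r_0,\ |\arg(\pm z)|<2\theta\}$ for some $\theta\in(0,\pi/4)$. By Cauchy's estimates we can fix $r_1>r_0$, with $r_1\tan\theta\ge1$, such that
\[
|\beta'(z)|\le1/4,\qquad|\beta^{(j)}(z)|\le C_j|z|^{-j}\qquad\text{if }\pm\re z\ge r_1,\ |\arg(\pm z)|\le\theta.
\]
We call $g$ Gevrey of order $s$ if $|\D^\alpha g_{ij}|\le C^{|\alpha|+1}\alpha!^s$ locally, in a real analytic atlas of $S$. A \emph{cutoff} is a smooth compactly supported function, taken to be Gevrey of order $s$ in the Gevrey case.

\subsection{Dynamics near infinity}\label{s:dyn}
Geodesics have unit speed, and $\Phi_t$ is the geodesic flow on $S^*X$. In an end, the length of the momentum $\eta\in T^*S$ is conserved, and
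\begin{equation}\label{e:cvx}
\ddot r=(1+\beta'(r))(1-\dot r^2).
\end{equation}
So a geodesic with $r\ge r_1$ and $\dot r\ge0$ at one time has $\dot r>0$ afterwards, and $r\to+\infty$. A geodesic can go to infinity in the cusp only if it is \emph{vertical} there, meaning that $\eta=0$.

\begin{lem}\label{l:dyn}
Assume \eqref{E}. Then no half geodesic is bounded. Moreover there is $r_2\ge r_1$ such that for each $x_0\ge r_2$ there is $\eps\in(0,1)$ with this property. If $-x_0-1\le r(0)\le-x_0$ and $\dot r(0)\le-1+\eps$ along a geodesic, then $r(t)>-x_0-2$ for all $t\le0$.
\end{lem}

\begin{proof}
The limit set of a bounded half geodesic contains a bounded geodesic. The vertical geodesics entering the cusp at $r=-r_1$ form a compact family, and by \eqref{E} each of them comes from the funnel. By \eqref{e:cvx}, coming from the funnel is an open condition. Hence their backward halves all lie in some set $\{r>-r_2\}$. The last claim now holds when $\dot r(0)=-1$, and so for small $\eps$ by openness and compactness.
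\end{proof}

A geodesic that goes deep into the cusp is nearly vertical at $r=-r_2$. So the lemma shows that \eqref{E} implies the two assumptions of \cite{D}, once the cusp is taken to start far enough out. Conversely, under those assumptions a geodesic violating \eqref{E} has two unbounded halves, and so lies entirely in the cusp. This contradicts \eqref{e:cvx}.

\subsection{Separation of variables}
In either end put $x=|r|$. Let $e_m$ be a real orthonormal basis of eigenfunctions of $(S,dS_\pm)$, with eigenvalues $0=\lambda_0^2<\lambda_1^2\le\cdots$. We identify $u=e^{-n(r+\beta)/2}\sum u_m(x)e_m$ with $\sum u_me_m$. Then the $L^2$ norm squared is $\sum\int|u_m|^2dx$, and $P-\sigma^2$ acts on $u_m$ as
\[
-\D_x^2+Q,\qquad Q=q+V-\sigma^2,\qquad q=\lambda_m^2e^{-2(r+\beta)},\qquad V=\tfrac n2\beta''+\tfrac{n^2}2\beta'+\tfrac{n^2}4\beta'^2.
\]
We extend $q$ and $V$ holomorphically in $x$, and call the complex variable $z$.

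Since $R(-\bar\sigma)=R(\sigma)^*$, we may assume $\re\sigma>0$. Write $\sigma=h^{-1}-i\mu$. We work in the range
\begin{equation}\label{e:range}
|\mu|\le M\ \text{ (smooth case)},\qquad|\mu|\le h^{-1/s}/\log(1/h)\ \text{ (Gevrey case)},
\end{equation}
with $h$ small, depending on $M$. We write $\E$ for any factor $Ce^{C|\mu|}$ with $C$ independent of $M$. We write $\Ng$ for any \emph{negligible} quantity: one which is $\Oh(h^\infty)$ in the smooth case, and $\Oh(e^{-ch^{-1/s}})$ for some $c>0$ in the Gevrey case. Note that $h^{-C}\E\Ng$ is negligible. All estimates are uniform in $m$.

\section{Model solutions in the cusp and the funnel}\label{s:ends}

We use the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{O} in the following form. Let $k$ be a branch of $\sqrt{-Q}$ along a path on which $Q\neq0$. The path is \emph{progressive} if $|\exp(i\int k)|$ is nondecreasing along it. For each starting point, possibly at infinity, there is a solution of $w''=Qw$ with
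\begin{equation}\label{e:wkb}
w=k^{-1/2}e^{i\int k}(1+\Oh(\mathcal V)),\qquad w'/w=ik\big(1+\Oh(\mathcal V+|Q'||Q|^{-3/2})\big)
\end{equation}
along progressive paths from that point, provided $\mathcal V=\int(|Q''||Q|^{-3/2}+|Q'|^2|Q|^{-5/2})|dz|$ is small.

On all our paths $|Q|\ge(|q|+h^{-2})/C$ and $|Q'|+|Q''|\le C(|q|+|z|^{-2})$. As $|q|$ is comparable to an exponential in $\re z$, the errors in \eqref{e:wkb} are $\Oh(h\log(1/h))$. The logarithm comes from vertical segments in the cusp, whose length is $\Oh(\log(1/h))$ when $m\ge1$.

Put $\ell(x)=h^2\lambda_m^2e^{-2x}$ in the funnel and $\ell(x)=h^2\lambda_m^2e^{2x}$ in the cusp, so that $h^2|q(z)|$ is comparable to $\ell(\re z)$. Fix a small $\kappa>0$, depending only on $\beta$ and $\theta$.

\subsection{The allowed region}
Suppose $x_1\ge r_1$ and $\ell(x_1)<\kappa$. Let $[x_1,x_*)$ be the maximal interval on which $\ell<\kappa$. Thus $x_*=\infty$, except for the cusp modes with $m\ge1$. On
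\[
D=\{z:\ x_1\le\re z\le x_*,\ |\im z|\le1+(\re z-x_1)\tan\theta\}
\]
choose the branch $k$ with $hk=1+\Oh(\ell)+o(1)$, so that $|\arg k|<\theta/2$. A path which starts at the right end of the upper edge of $D$, follows that edge, and then descends vertically is progressive. Its mirror image is progressive for $-k$. Hence there are solutions \emph{based at $x_1$} such that, on all of $D$,
\begin{equation}\label{e:wpm}
w_\pm=(hk)^{-1/2}\exp\Big(\pm i\int_{x_1}^zk\Big)(1+o(1)),\qquad w_\pm'=\pm ikw_\pm(1+o(1)).
\end{equation}
On the real axis, the identity $\im k^2=-2\mu/h$ gives
\begin{equation}\label{e:imk}
-\im k=\mu\big(1+\Oh(\ell+h^2+h^2\mu^2)\big).
\end{equation}
In particular $\E^{-1}\le|w_\pm|\le\E$ and $|w_\pm'|\le\E/h$ on $[x_1,x_1+3]$, if this interval lies in $D$.

\begin{lem}\label{l:freq}
Let $\eps\in(0,1)$ and let $\chi$ be a cutoff supported in $(x_1,x_1+3)$. If $\ell$ is small enough on this interval, depending on $\eps$, then for $w=w_\pm$ and for $w=w_\pm'$,
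\[
\|\one_{\{\pm hD_x\le1-\eps\}}\chi w\|_{L^2(\R)}\le\Ng.
\]
Consequently, if $\chi\not\equiv0$ and $u=aw_++bw_-$, then
\begin{equation}\label{e:coef}
|a|\le\E\|\one_{\{hD_x\ge1-\eps\}}\chi u\|+\Ng|b|,\qquad|a|+|b|\le\E\|\chi u\|.
\end{equation}
\end{lem}

\begin{proof}
Take the upper sign. By \eqref{e:wpm}, $|w(x+iy)|\le h^{-1}\E e^{-(1-\eps/2)y/h}$ for $0\le y\le1$. Take an almost analytic extension of $\chi$. Its $\bar\D$ derivative is $\Oh(y^\infty)$, or $\Oh(\exp(-cy^{-1/(s-1)}))$ in the Gevrey case. Let $\xi\le(1-\eps)/h$ and put $\Xi=(1-\eps/2)/h-\xi\ge\eps/(2h)$. Stokes' formula in the upper half plane bounds $|\widehat{\chi w}(\xi)|$ by $h^{-1}\E$ times $\Oh(\Xi^{-\infty})$, respectively $\Oh(e^{-c\Xi^{1/s}})$. This proves the first claim. It implies the first inequality of \eqref{e:coef} and the analogous one for $b$. Adding these gives the second.
\end{proof}

\subsection{Outgoing solutions}
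We define the \emph{outgoing solution} $\psi_m$ up to a constant factor. In the funnel, and for $m=0$ in the cusp, it is $w_+$. This does not depend on $x_1$, because along rays of argument $\theta$ the solution $w_+$ decays and $w_-$ grows. In the cusp with $m\ge1$, it is the solution which decays as $x\to+\infty$.

For $\im\sigma>0$, \eqref{e:imk} shows that $\psi_m$ is the square integrable solution. Locally in $\sigma$ it can be normalized to be holomorphic, since the solution in \eqref{e:wkb} is a uniformly convergent Volterra series along a fixed path.

\begin{lem}\label{l:forb}
If $x\ge r_1$ and $\ell(x)\ge1/\kappa$, then $\psi_m(x)\ne0$ and
\[
|\psi_m'(x)/\psi_m(x)+\sqrt{q(x)}|\le\sqrt{q(x)}/2.
\]
\end{lem}

\begin{proof}
In the cusp, apply \eqref{e:wkb} along the real axis from $+\infty$, with $k=i\sqrt Q$.

In the funnel, take $x_1>x+1$ with $\ell(x_1)=\kappa/2$. Follow the progressive path in $D$ to $x_1+i/2$, go left to $x+(1+i)/2$, and then go straight to $x$. On the horizontal part $\arg q\in[-5/4,-3/4]$ and $|q|\ge h^{-2}/C$. So $\im(-Q)\ge(|q|+h^{-2})/C$ and $\im k>0$, and this part is progressive. On the last part $k=i\sqrt q\,(1+\Oh(\kappa))$ with $\arg\sqrt q\in[-5/8,0]$. So $\im(e^{i\pi/4}k)>0$, and this part is progressive too. Now apply \eqref{e:wkb}.
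\end{proof}

\begin{lem}\label{l:refl}
In the cusp, fix $x_1\ge r_1$, and suppose $m\ge1$ and $\ell(x_1)<\kappa$. Then we may take $\psi_m=w_++\rho_mw_-$, where
\begin{equation}\label{e:refl}
\E^{-1}(h\lambda_m)^{-2\mu}\le|\rho_m|\le\E(h\lambda_m)^{-2\mu}.
\end{equation}
\end{lem}

For $m=0$ we put $\rho_0=0$.

\begin{proof}
Let $\ell(x^*)=1/\kappa$, and put $z_\pm=x_*\pm i/2$. Go from $+\infty$ to $x^*$ along the real axis, then straight to $x^*-1/2\pm i/2$, and then left to $z_\pm$. As in the previous proof, both paths are progressive for the branch $i\sqrt Q$ with $\re\sqrt Q>0$, and $\pm\im Q\ge(|q|+h^{-2})/C$ on their last segments. Hence $\sqrt Q=\pm ik$ at $z_\pm$, where $k$ is the branch in \eqref{e:wpm}. So $\psi_m'/\psi_m=\mp ik(1+o(1))$ at $z_\pm$.

Write $\psi_m=\alpha_+w_++\alpha_-w_-$. Taking the Wronskian with $w_\pm$ at $z_\pm$ gives
\[
\alpha_\mp w_\mp(z_\pm)=\psi_m(z_\pm)(1+o(1)).
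\]
Therefore, by \eqref{e:wkb} and \eqref{e:wpm},
\[
\log\Big|\frac{\alpha_-}{\alpha_+}\Big|=-2\im\int_{x_1}^{x_*}k-\im\Big(\int_{x_*}^{z_+}k+\int_{x_*}^{z_-}k\Big)-\re\Big(\int_{x^*}^{z_+}\sqrt Q-\int_{x^*}^{z_-}\sqrt Q\Big)+\Oh(1).
\]
The second and third terms vanish if $\sigma$ is replaced by $\re\sigma$, by conjugation symmetry. Their paths have bounded length, and $|\D_\sigma\sqrt Q|\le C$ on them. So these terms are $\Oh(|\mu|)$. Since $x_*=\log(1/h\lambda_m)+\Oh(1)$, the first term is $2\mu\log(1/h\lambda_m)+\Oh(|\mu|)$ by \eqref{e:imk}.
\end{proof}

\section{The upper bound}\label{s:up}

\subsection{Reduction to an a priori estimate}
Call $u\in H^2_{\rm loc}(X)$ \emph{outgoing} if there is $x'$ such that, in both ends, each $u_m$ is a multiple of $\psi_m$ for $x\ge x'$.

\begin{lem}\label{l:cont}
Let $\sigma_0$ be in the range \eqref{e:range}, with $h$ small. Suppose that $(P-\sigma_0^2)u=0$ has no nonzero outgoing solution. Then for $\sigma$ near $\sigma_0$ and $f\in L^2$, the equation $(P-\sigma^2)u=\chi f$ has a unique outgoing solution, and $f\mapsto\chi u$ is a holomorphic family of bounded operators. For $\im\sigma>0$ this family is $\chi R(\sigma)\chi$. The hypothesis always holds when $\sigma_0$ is real.
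\end{lem}

\begin{proof}
Take $x'$ beyond $\supp\chi$ with $\psi_m(x')\ne0$ at $\sigma_0$, for all $m$ in both ends. By Lemma \ref{l:forb} this persists near $\sigma_0$, we have $|\psi_m'/\psi_m|\le C(1+\lambda_m)$ at $x'$, and $\re(\psi_m'/\psi_m)<0$ there for large $m$. Consider the problem on $\{|r|\le x'\}$ with the boundary conditions $u_m'=(\psi_m'/\psi_m)u_m$. Its form on $H^1$ is bounded, holomorphic in $\sigma$, and coercive up to a compact term. So the problem is Fredholm of index zero.

Its solutions are exactly the restrictions of outgoing solutions; the series extending them converges by Lemma \ref{l:forb}. Thus it is invertible at $\sigma_0$, and hence nearby. For $\im\sigma>0$, the function $R(\sigma)\chi f$ is outgoing.

Finally let $\sigma_0$ be real. For an outgoing solution of the homogeneous equation, the constant fluxes $\im(\bar u_mu_m')$ sum to zero by Green's formula. They are all nonnegative, and in the funnel they are positive unless $u_m=0$, by \eqref{e:wpm}. So $u=0$ in the funnel, and everywhere by unique continuation.
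\end{proof}

\subsection{Propagation of singularities}
A \emph{localizer} is an operator $A=\one_\Gamma(hD)\chi$, where $\chi$ is a cutoff supported in a chart and $\Gamma\subset\R^{n+1}$ is closed and independent of $h$. Let $[A]$ be the set of unit covectors in $\supp\chi\times\Gamma$. Using partitions of unity, we also count as localizers multiplication by any cutoff, and $\one_J(hD_x)\chi(x)$ in an end, where $J$ is a closed half line.

Let $W(t)=\sin(t\sqrt P)/\sqrt P$. We use finite propagation speed and the following classical fact. If $(t,\tau;x,\xi;y,-\eta)$ lies in the wave front set of the kernel of $W$, then
\begin{equation}\label{e:wf}
|\tau|=|\xi|=|\eta|,\qquad\text{and }\ (x,\xi)=\Phi_t(y,\eta)\ \text{ if }\tau=-1.
\end{equation}
For smooth metrics see \cite{DH}. For Gevrey metrics the same holds for the Gevrey wave front set, by Taniguchi's representation of the fundamental solution by Gevrey Fourier integral operators \cite{T}.

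\begin{lem}\label{l:prop}
Assume \eqref{E}, and let $K\subset X$ be compact. Let $A,B_1,\dots,B_J$ be localizers, with the cutoff of $A$ supported away from those of the $B_j$. Suppose $\Phi_{-t}[A]\cap[B_j]=\varnothing$ for all $t\ge0$ and all $j$. If $v\in H^2$ is supported in $K$ and $(P-\sigma^2)v=f+\sum B_j^*f_j$, then
\[
\|Av\|\le\E h\|f\|+\Ng\Big(\|v\|+\sum\|f_j\|\Big).
\]
\end{lem}

\begin{proof}
First let $A,B$ be any localizers and let $\phi(t)$ be a cutoff. We claim that
\begin{equation}\label{e:ker}
\Big\|A\int e^{i\sigma t}\phi(t)\D_t^jW(t)\,dt\,B^*\Big\|\le\Ng\qquad\text{if }\Phi_{-t}[A]\cap[B]=\varnothing\text{ for all }t\in\supp\phi.
\end{equation}
Let $\mathcal K$ be the kernel of $\phi\,\D_t^jW$, multiplied by the cutoffs of $A$ and $B$. In the Fourier representation, the operator in \eqref{e:ker} has kernel $\widehat{\mathcal K}(-\sigma,\xi,-\eta)$ restricted to $h\xi\in\Gamma_A$, $h\eta\in\Gamma_B$. By \eqref{e:wf}, the closed cone generated by $\{-1\}\times\Gamma_A\times(-\Gamma_B)$ contains no singular direction of $\mathcal K$. So on a conic neighborhood of this cone $\widehat{\mathcal K}$ decays rapidly, or like $\exp(-c|\cdot|^{1/s})$ in the Gevrey case. To pass from $\re\sigma$ to $\sigma$, convolve in $\tau$ with the Fourier transform of $e^{\mu t}\tilde\phi(t)$, where $\tilde\phi$ is a cutoff equal to $1$ on $\supp\phi$. This transform has the same decay, up to a factor $\E$. Thus the Hilbert--Schmidt norm is negligible, which proves \eqref{e:ker}.

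By Lemma \ref{l:dyn} the backward orbit of each point of $[A]$ leaves $K$. Subdividing the cutoff and the set $\Gamma$ of $A$ into finitely many pieces, we may assume that there are $0<T<T'$ and a cutoff $\chi_K$, equal to $1$ on $K$, such that $\Phi_{-t}[A]$ lies outside $\supp\chi_K$ for $t\in[T,T']$. Take a cutoff $\phi$ equal to $1$ near $[0,T]$ and supported in $t<T'$. Put
\[
G=\int_0^\infty e^{i\sigma t}\phi\,W\,dt,\qquad F=-\int_0^\infty e^{i\sigma t}(\phi''W+2\phi'W')\,dt.
\]
Integration by parts gives $G(P-\sigma^2)=1-F$, and $\|F\|\le\E$. Also $\|G\|\le\E h$. Indeed, $|W|\le2h$ on the spectral subspace $P\ge h^{-2}/4$, and on its complement $G=(P-\sigma^2)^{-1}(1-F)$. Now
\[
Av=AGf+\sum AGB_j^*f_j+AF\chi_Kv.
\]
The operator $AF\chi_K$ is negligible by \eqref{e:ker}. So is $AGB_j^*$, because by finite speed of propagation small times do not contribute to it.
\end{proof}

\subsection{The a priori estimate}
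The next proposition makes no assumption on the low modes in the cusp. This will also give the lower bound.

\begin{prop}\label{p:main}
Assume \eqref{E} and let $x_0\ge r_2$. For small enough $\delta>0$ the following holds. Let $(P-\sigma^2)u=f$, with $u\in H^2_{\rm loc}$ and $\supp f\subset\{|r|\le x_0\}$. Suppose that $u_m$ is a multiple of $\psi_m$ on $x\ge x_0$, for all modes in the funnel and for the modes with $h\lambda_m>\delta$ in the cusp. For the other cusp modes write $u_m=a_mw_++b_mw_-$, with $w_\pm$ based at $x_0$. Then, with $\ell^2$ norms on $a$ and $b$,
\begin{equation}\label{e:apriori}
\|a\|\le\E h\|f\|+\Ng\|b\|,\qquad\|u\|_{L^2(|r|\le x_0)}\le\E(h\|f\|+\|b\|).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: truncation.} Take $\eps$ from Lemma \ref{l:dyn}. Take $\delta$ so small that Lemma \ref{l:freq} applies with this $\eps$ and $x_1=x_0$ to the cusp modes with $h\lambda_m\le\delta$. Choose $x_C\ge x_0+3$ so that the other cusp modes have $\ell\ge1/\kappa$ on $[x_C,\infty)$. Choose $\Lambda$ so that the funnel modes with $h\lambda_m>\Lambda$ have $\ell\ge1/\kappa$ on $[x_0,x_0+2]$. Choose $x_F\ge x_0+2$ so that Lemma \ref{l:freq}, with $\eps=1/2$ and $x_1=x_F$, applies to the other funnel modes.

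Let $\zeta$ equal $1$ near $(-\infty,0]$ and $0$ near $[1,\infty)$, with $\zeta'$ a cutoff. Define $v=u$ on $\{|r|\le x_0\}$, and in the ends put
\[
v_m=u_m\cdot\begin{cases}
\zeta(x-x_0-2)&\text{in the cusp, }h\lambda_m\le\delta,\\
\zeta(x-x_C-1)&\text{in the cusp, }h\lambda_m>\delta,\\
\zeta(x-x_F-1)&\text{in the funnel, }h\lambda_m\le\Lambda,\\
\zeta(x-x_0-1)&\text{in the funnel, }h\lambda_m>\Lambda.
\end{cases}
\]
Then $v$ is supported in a fixed compact set $K$. The equation for $v$ contains four commutator terms.

By Lemma \ref{l:forb}, the second and fourth have norm $\Oh(e^{-c/h})\|v\|$. Indeed $|u_m|$ decays at a rate comparable to $\sqrt q\ge c/h$ across the unit interval before the truncation begins, and $|u_m'|\le C\sqrt q\,|u_m|$.

The first, $f_C$, is supported in $\{-x_0-3<r<-x_0-2\}$. By \eqref{e:coef},
\begin{equation}\label{e:fc}
h\|f_C\|\le\E(\|a\|+\|b\|),\qquad\|a\|+\|b\|\le\E\|v\|.
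\end{equation}

The third, $f_F$, involves only modes which are multiples of $w_+$ on $x\ge x_F$. So $h\|f_F\|\le\E\|v\|$, and
\begin{equation}\label{e:close}
\|v\|\le\E\|v\|_{L^2(r\le x_F+1/2)}.
\end{equation}
Let $B=\one_{\{hD_x\ge1/2\}}\chi_F(x)$ in the funnel, where $\chi_F$ is a cutoff supported in $(x_F+1,x_F+2)$ and equal to $1$ on the support of $\zeta'(x-x_F-1)$. By Lemma \ref{l:freq}, $\|f_F-B^*f_F\|\le\Ng\|v\|$. Altogether
\[
(P-\sigma^2)v=f+f'+f_C+B^*f_F,\qquad\|f'\|\le\Ng\|v\|.
\]
By \eqref{e:cvx}, no backward orbit starting in $\{r<x_F+1\}$ meets $[B]$.

\emph{Step 2: the waves entering the cusp.} Let $A=\one_{\{hD_x\ge1-\eps\}}\chi_0(x)$ in the cusp, where $\chi_0\not\equiv0$ is a cutoff supported in $(x_0,x_0+1)$. By Lemma \ref{l:dyn}, backward orbits from $[A]$ stay in $\{r>-x_0-2\}$. So Lemma \ref{l:prop} applies with both $f_C$ and $B^*f_F$ among the terms $B_j^*f_j$. With \eqref{e:coef} and \eqref{e:fc} it gives
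\begin{equation}\label{e:a}
\|a\|\le\E\|Av\|+\Ng\|b\|\le\E h\|f\|+\Ng\|v\|.
\end{equation}

\emph{Step 3: the whole solution.} Now let $A$ be a cutoff equal to $1$ on $K\cap\{r\le x_F+1/2\}$ and supported in $\{r<x_F+1\}$. Apply Lemma \ref{l:prop} with $f_C$ absorbed into $f$. By \eqref{e:fc} and \eqref{e:close},
\[
\|v\|\le\E(h\|f\|+\|a\|+\|b\|)+\Ng\|v\|.
\]
Inserting \eqref{e:a} gives $\|v\|\le\E(h\|f\|+\|b\|)$. Substituting this back into \eqref{e:a} completes the proof.
\end{proof}

\begin{proof}[Proof of the continuation and of \eqref{e:up}]
Let $\mu\ge0$. The term $h^{-2\mu}\Ng$ tends to zero with $h$ in the smooth case. It does so in the Gevrey case as well if $\mu\le ch^{-1/s}/\log(1/h)$ with $c$ small, as we now assume.

Take $x_0\ge r_2$ with $\supp\chi\subset\{|r|\le x_0\}$, and let $u$ be an outgoing solution of $(P-\sigma^2)u=f$, with $f$ supported in this set. Then $b_m=\rho_ma_m$. By \eqref{e:refl} and \eqref{e:apriori},
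\[
\|b\|\le\E h^{-2\mu}\|a\|\le\E h^{1-2\mu}\|f\|+h^{-2\mu}\Ng\|b\|.
\]
We absorb the last term, and \eqref{e:apriori} gives $\|u\|_{L^2(|r|\le x_0)}\le\E h^{1-2\mu}\|f\|$. In particular $u=0$ if $f=0$. So Lemma \ref{l:cont} provides the continuation; its local pieces agree by uniqueness. The bound just proved is \eqref{e:up}.
\end{proof}

\section{The lower bound}\label{s:low}

Take $x_0=r_2$, and suppose $\chi=1$ on $\{|r|\le x_0+3\}$. We work in the region where \eqref{e:up} holds. For the mode $m=1$ in the cusp, put
\[
u^\sharp=(1-\zeta(x-x_0-2))w_+e_1,\qquad f=(P-\sigma^2)u^\sharp,\qquad u=R(\sigma)f-u^\sharp.
\]
Then $\chi f=f$ and $\|f\|\le\E/h$. The function $u$ solves the homogeneous equation and satisfies the hypotheses of Proposition \ref{p:main}. Since $R(\sigma)f$ is outgoing, we have $b_m=\rho_ma_m$ for $m\ne1$, and $b_1=\rho_1(a_1+1)$. By \eqref{e:refl} and \eqref{e:apriori},
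\[
\|a\|\le\Ng\|b\|\le h^{-2\mu}\Ng(\|a\|+1).
\]
So $\|a\|\le1/2$, after decreasing $c$ in the Gevrey case. Hence $|b_1|\ge|\rho_1|/2\ge h^{-2\mu}/\E$.

On $x_0\le x\le x_0+1$ we have $u=R(\sigma)f$. So \eqref{e:coef} gives
\[
h^{-2\mu}\le\E\|\chi R(\sigma)\chi f\|\le\E h^{-1}\|\chi R(\sigma)\chi\|.
\]
This is \eqref{e:low}, and Theorem \ref{t:main} is proved.

\section{Necessity of the dynamical condition}\label{s:nec}

Put $H=\sqrt{\max(P,0)}$. We begin with a standard consequence of Kato smoothing; compare Bony--Burq--Ramond \cite{BBR}.

\begin{lem}\label{l:kato}
Let $\chi\in C_0^\infty(X;\R)$. If $\|\chi R(\sigma)\chi\|=\Oh(\sigma^{-1})$ for large real $\sigma$, then $\int_\R\chi(\gamma(t))^2dt\le C$ for all geodesics $\gamma$.
\end{lem}

\begin{proof}
By Stone's formula, the spectral measure of $H$, cut off by $\chi$ on both sides, has bounded density on some half line $[C,\infty)$. By Plancherel's theorem,
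\[
\int_\R\|\chi e^{-itH}\one_{[C,\infty)}(H)f\|^2dt\le C\|f\|^2.
\]
Apply this to coherent states, and use Egorov's theorem on any finite time interval.
\end{proof}

\subsection{Surfaces}
Theorem \ref{t:main} and Lemma \ref{l:kato} give two of the implications in Theorem \ref{t:conv}(ii). For the third, we produce a simple closed geodesic when \eqref{E} fails. The use of a geodesic as a barrier is classical; compare Bangert \cite{Ba}.

If \eqref{E} fails, some geodesic $\gamma$ lies in $\{r\le r_1\}$. Its closure $Z$ is a union of complete geodesics. Evolve the circle $\{r=r_1+1\}$ by curve shortening. The curves remain embedded and noncontractible, and their lengths decrease. By the strong maximum principle they never touch $Z$. So each of them separates $\gamma(0)$ from infinity in the funnel, and has a point with $r\ge r(\gamma(0))$. A noncontractible curve of bounded length cannot go far into the funnel. Thus the curves stay in a fixed compact set, which we may regard as part of a closed surface.

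By Grayson's theorem \cite{G}, the flow of an embedded curve on a closed surface either shrinks to a point, or exists for all time with curvature tending to zero in $C^\infty$. The first case is excluded. So a subsequence converges to a closed geodesic without transversal self-intersections, which covers a simple one.

\subsection{Proof of Theorem \ref{t:conv}(i)}
Suppose \eqref{E} fails. By Lemma \ref{l:kato}, some geodesic $\gamma$ then goes to infinity in the cusp in both directions, and so is vertical at both ends. In the cusp put $I_1=(r_1,r_1+1)$ and $I_2=(r_1+2,r_1+3)$. Let $\gamma$ pass through $(r_1+5/2,y_0)$ on its way out at time $0$, and through $(r_1+1/2,y_1)$ on its way back in at time $T>0$. Put
\[
f=\chi_2(x)e^{-ix/h}\phi(y),\qquad\phi=\sum\phi_me_m,\qquad\phi_0=0.
\]
Here $\chi_2\in C_0^\infty(I_2)$ and $\phi\in C^\infty(S)$ are nonzero at $r_1+5/2$ and $y_0$, and supported close to these points. In this proof $h$ is an independent parameter, and $\re\sigma$ is only comparable to $1/h$.

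Let $\chi_1\in C_0^\infty(I_1)$ equal $1$ near $r_1+1/2$, and put $A=\one_{\{D_x\ge0\}}\chi_1$. Let $\Pi_\delta$ be the projection onto the cusp modes with $0<h\lambda_m\le\delta$. We will prove that, for small $\delta$ and with $C$ independent of $\delta$,
\begin{equation}\label{e:claim}
\limsup_{h\to0}\|\Pi_\delta Ae^{-iTH}f\|\le C\delta^{2M}.
\end{equation}

\emph{Step 1: \eqref{e:claim} is impossible.} By Egorov's theorem, the semiclassical measure $\nu$ of $e^{-iTH}f$ is the push forward of $|\chi_2\phi|^2dxdy$, placed on the vertical covectors, by $\Phi_T$. It is supported where $\chi_1=1$, $\dot x>0$, and $y$ is in a small ball $U$ about $y_1$. The orbit starting at $(x,y)$ ends with $|\eta|\le C\operatorname{dist}(y,y_0)$. Hence $\nu\{|\eta|\le\delta/2\}\ge\delta^n/C$.

Take $\varphi\in C_0^\infty((-1,1);[0,1])$ equal to $1$ on $[0,1/4]$, and put
\[
v=\varphi(h^2\Delta_S/\delta^2)\chi_1e^{-iTH}f,
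\]
where $\Delta_S$ is the Laplacian of $dS_-$. Then $\liminf\|v\|^2\ge\delta^n/C$, and $v=o(1)$ outside $U$. By \eqref{e:claim}, $v$ differs from its zero mode by at most $C\delta^{2M}+o(1)$. The zero mode is constant in $y$, and $v=o(1)$ outside $U$, so the zero mode obeys the same bound. Thus $\delta^n\le C\delta^{4M}$, which is false for small $\delta$.

\emph{Step 2: a bound on the line $\im\sigma=-M$.} Let $|h\re\sigma-1|\le1/2$, and put $\varrho=(1+|\re\sigma-1/h|)^{-2}$. We show that
\begin{equation}\label{e:line}
\|\Pi_\delta AR(\sigma)f\|\le C\delta^{2M}h\varrho+\Oh(h^\infty).
\end{equation}
By analytic continuation, $R(\sigma)$ has a symmetric kernel and produces outgoing solutions. We may drop from $f$ the modes with $\lambda_m>h^{-1/2}$, at a cost $\Oh(h^\infty)$.

For the remaining modes, base $w_\pm$ at $r_1$. Since $k-\sigma=\Oh(1)$, the functions $e^{\mp i\sigma z}w_\pm$ have modulus $\Oh(1)$ on a complex neighborhood of $\overline{I_2}$. So their derivatives are bounded on $I_2$. Integrating by parts gives $|\int f_mw_+|\le C\varrho|\phi_m|$ and $|\int f_mw_-|=\Oh(h^\infty)|\phi_m|$. With $\psi_m=w_++\rho_mw_-$ we get
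\begin{equation}\label{e:pair}
\Big|\int f_m\psi_m\,dx\Big|\le C\varrho|\phi_m|.
\end{equation}

Let $\tilde f$ be supported in $I_1\times S$. On $I_2$ the modes of $R(\sigma)\tilde f$ have the form $c_m\psi_m$. By \eqref{e:coef} and the assumed resolvent bound, $(\sum|c_m\rho_m|^2)^{1/2}\le Ch^{1-2M}\|\tilde f\|$, summing over the modes retained. By symmetry, \eqref{e:refl} and \eqref{e:pair},
\[
\Big|\int\tilde f\,R(\sigma)f\Big|=\Big|\sum c_m\int f_m\psi_m\Big|\le Ch^{1-2M}\varrho\|\tilde f\|\Big(\sum(h\lambda_m)^{4M}|\phi_m|^2\Big)^{1/2}\le Ch\varrho\|\tilde f\|.
\]
So $u=R(\sigma)f$ satisfies $\|u\|_{L^2(I_1\times S)}\le Ch\varrho$.

For $0<h\lambda_m\le\delta$ write $u_m=a_mw_++b_mw_-$ on $I_1$. Then $\|b\|\le Ch\varrho$ by \eqref{e:coef}. The Wronskian of $u_m$ and $\psi_m$ vanishes to the right of $I_2$. Therefore
\[
(a_m\rho_m-b_m)(w_+'w_--w_+w_-')=\int f_m\psi_m\,dx.
\]
The second factor has size $1/h$, and $|\rho_m|\ge\delta^{-2M}/C$. So $\|a\|\le C\delta^{2M}h\varrho$. As $Aw_-=\Oh(h^\infty)$ by Lemma \ref{l:freq}, this proves \eqref{e:line}.

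\emph{Step 3: passing to the time domain.} Put
\[
\Theta=\frac1{\pi i}\int e^{-iT\sigma}e^{-h(\sigma-1/h)^2}R(\sigma)f\,\sigma\,d\sigma,
\]
integrating from left to right over $\{\im\sigma=1,\ |h\re\sigma-1|\le1/2\}$. As an operator applied to $f$, this integral has norm $\Oh(h^{-1/2})$. Since $\|(H-1/h)f\|=\Oh(1)$, the part of $f$ with $|hH-1|>1/4$ contributes $\Oh(h^{1/2})$. For each remaining spectral value of $H$, move the scalar contour to $\im\sigma=-h^{-1/4}$. This gives a residue and an error $\Oh(h^\infty)$. Hence
\[
\Theta=e^{-iTH}e^{-h(H-1/h)^2}f+o(1)=e^{-iTH}f+o(1).
\]

On the other hand, in $\Pi_\delta A\Theta$ we can move the contour to $\im\sigma=-M$. On the vertical sides the Gaussian is $\Oh(e^{-c/h})$. The cutoff resolvent is polynomially bounded there, because it is $\Oh(h^{-C}/|\im\sigma|)$ on both sides of the real axis and the logarithm of its norm is subharmonic. Integrating \eqref{e:line} now gives \eqref{e:claim}. This completes the proof of Theorem \ref{t:conv}.

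\section{Nontrapping examples with a loss}\label{s:ex}

We prove Theorem \ref{t:ex}. We first construct a metric with families of closed geodesics that go deeper and deeper into the cusp. We then destroy all bounded geodesics by a drift in one component of the momentum. The drift is so weak near these families that their quasimodes survive.

Let
\[
X=\R_r\times(\R/\Z)_y\times\big((\R/\Z)^{n-2}\times\R/8L\Z\big)_w,\qquad g_0=dr^2+e^{2r}(dy^2+|dw|^2),
\]
where $L\ge1$ will be large. Let $z$ be the last component of $w$, and put $\vartheta=z/L\in[-4,4]$.

\subsection{A geodesic from the cusp to the cusp}
Embed a thin strip $\R_t\times(-2\eps,2\eps)_v$ in the $(r,y)$ cylinder, in the shape of a U. Take the embedding $\iota$ to be $(t,v)$ for $t\le-2$ and $(-t,1/2-v)$ for $t\ge2$, with $r\ge-2$ in between. Extend $\iota$ by the identity in $w$. Let $a(t)>0$ be smooth and even, with $a=e^{-|t|}$ for $|t|\ge2$.

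A partition of unity gives a metric $g_*$ which is invariant under translations in $w$, equals $g_0$ on $\{|r|\ge A\}$ for some $A>2$, and satisfies
\begin{equation}\label{e:strip}
\iota^*g_*=dt^2+a(t)^2(dv^2+|dw|^2)\qquad\text{for }|v|<\eps.
\end{equation}
The curve $\gamma_0=\iota\{v=0,\ w=0\}$ is a geodesic of $g_*$, with both ends in the cusp.

\subsection{Removing the bounded geodesics}
Choose $\phi_\pm\in C_0^\infty((-A',A'))$, for some $A'>A+1$, with $\pm\phi_\pm\ge0$ and $|\phi_\pm'|\le1/2$. Take them so large on $[-A-1,A+1]$ that the metrics $g_\pm=e^{2\phi_\pm(r)}g_0$ satisfy $g_-<g_*<g_+$ there. Let $\alpha(\vartheta)$ be smooth and even, with $\alpha=0$ on $[0,1/4]$, $\alpha'>0$ on $(1/4,1)$, and $\alpha=1$ on $[1,2]$. Define
\[
g=(1-\alpha)g_*+\alpha g_\pm+\psi g_0\qquad\text{for }0\le\pm\vartheta\le2.
\]
On $2\le|\vartheta|\le4$, join $g_+$ smoothly to $g_-$ by convex combinations with weights depending only on $\vartheta$.

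The function $\psi$ is built as follows. Take nonnegative $b_i\in C_0^\infty(X\setminus\gamma_0)$ whose positivity sets cover $X\setminus\gamma_0$. Take a nonnegative cutoff $\chi_1(r)$ equal to $1$ on $[-A,A]$ and supported in $(-A-1,A+1)$. Take a cutoff $\chi_2(\vartheta)$ equal to $1$ on $[-1/2,1/2]$ and supported in $(-3/4,3/4)$. Put
\[
\psi=\sum_i\eps_i\psi_i,\qquad\psi_i=\chi_1(r)\chi_2(\vartheta)\int_0^\vartheta b_i\,d\vartheta,\qquad\eps_i>0.
\]
Each $\psi_i$ vanishes near $\gamma_0$. Let $U=\{|r|<A,\ |\vartheta|<1\}$. For all sufficiently small $\eps_i$, independently of $L$, the series converges in $C^\infty$ and:
\begin{enumerate}
\item $\gamma_0$ is a geodesic of $g$.
\item $\D_zg\ge0$ where $|\vartheta|\le2$ or $|r|\ge A'$, and $\D_zg$ is positive definite on $U\setminus\gamma_0$.
\item Outside $U$ we have $g=e^{2\phi}g_0$ with $|\D_r\phi|\le3/4$.
\end{enumerate}
For (2), note that $\D_\vartheta\psi\ge0$ where $|\vartheta|\le1/2$. Where $1/2\le|\vartheta|\le3/4$ and $|r|\le A+1$, the term $\alpha'(g_\pm-g_*)$ is uniformly positive and dominates.

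\begin{lem}
If $L$ is large enough, independently of the $\eps_i$, then $g$ has no bounded geodesic.
\end{lem}

\begin{proof}
Outside $U$, the normal component $\nu=e^\phi\dot r$ of the velocity of a geodesic $\gamma$ satisfies
\begin{equation}\label{e:nu}
\dot\nu=e^{-\phi}(1+\D_r\phi)(1-\nu^2)-\nu\,d_S\phi(\dot\gamma),
\end{equation}
where $d_S$ is the differential in $(y,w)$. For $|\vartheta|\ge1$ the last term is $\Oh(1/L)$.

Suppose $\gamma$ has a point with $|r|\le A'$ and $|\vartheta|\ge2$. Reversing time if necessary, assume $\nu\ge0$ there. For large $L$, \eqref{e:nu} shows that $\gamma$ reaches $r=A'$ with $\nu>0$ in a time bounded independently of $L$. During this time $\vartheta$ changes by $\Oh(1/L)<1$. So $\gamma$ escapes to the funnel.

Hence along a bounded geodesic, by (2),
\[
\frac d{dt}g(\dot\gamma,\D_z)=\tfrac12(\D_zg)(\dot\gamma,\dot\gamma)\ge0.
\]
The bounded quantity $g(\dot\gamma,\D_z)$ is therefore constant on the forward limit set $\Omega$, which is compact and invariant. So $(\D_zg)(\dot\gamma,\dot\gamma)=0$ on $\Omega$.

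Take a point of $\Omega$ at which $r$ is largest. There $\dot r=0$ and $\ddot r\le0$, so the point lies over $U$, by (3) and \eqref{e:nu}. By (2), the geodesic through this point lies in $\gamma_0$ for a short time. By (1) it is $\gamma_0$, which is unbounded. This is a contradiction.
\end{proof}

Fix such an $L$. It remains to choose the $\eps_i$.

\subsection{Quasimodes}
Let $Y$ be the manifold with coordinates $(t,v,w)$, $v\in\R/\Z$, and the metric \eqref{e:strip}. The map $\iota$ extends to a local isometry, at most two to one, from $Y'=\{|v|<\eps\}\cup\{|t|>A\}$ to $(X,g_*)$.

Consider the geodesics of $Y$ with $w$ constant and with small momentum $\eta>0$ in $v$. Along them $t$ oscillates between $\pm\log(1/\eta)$. Between consecutive zeros of $t$, the variable $v$ advances by an amount which depends continuously on $\eta$ and tends to infinity as $\eta\to0$. Choose $\eta_j\to0$ for which this amount is an integer.

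The geodesics of momentum $\eta_j$ which cross $t=0$ in $\{|v|+|w|<1/j\}$ are then closed, with a common length. On any bounded range of $t$ they approach $\{v=0,\ w=0\}$ as $j\to\infty$. So they lie in $Y'$ for large $j$. Their lifts to $S^*Y$ fill an open subset of an invariant Lagrangian torus, diffeomorphic to the product of a circle and a ball.

We use the standard Lagrangian quasimodes \cite{Du}. Take a compactly supported, flow invariant half density on this Lagrangian. Let $\sigma$ range over the unbounded arithmetic progression given by the Bohr--Sommerfeld condition on the circle. The associated oscillatory functions have $L^2$ norm comparable to $1$, and $\Delta-\sigma^2$ maps them to $\Oh_{L^2}(1)$.

Push these functions forward by $\iota$. Each point of $\iota\{|t|\le1,\ |v|<\eps\}$ has only one preimage, so there is no cancellation there. Fix $\chi\in C_0^\infty(X;[0,1])$ equal to $1$ on this set. We obtain $u=u_{j,\sigma}\in C_0^\infty(X)$ with
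\begin{equation}\label{e:quasi}
\|\chi u\|\ge1,\qquad\|u\|+\sigma^{-2}\|u\|_{H^2}+\|(P-\sigma^2)u\|\le C_j,
\end{equation}
for the metric $g_*$, where $C_j$ does not depend on $\sigma$. For large $j$ we have $|\vartheta|\le1/4$ on $\supp u$, so that $g=g_*+\psi g_0$ there. Also $\supp u\cap\{|r|\le A+1\}$ lies in a compact set $N_j$ which shrinks to $\gamma_0$ as $j\to\infty$. After multiplying $u$ by a constant and enlarging $C_j$, \eqref{e:quasi} therefore holds for $g$ too, provided $\|\psi\|_{C^2(N_j)}\le\sigma^{-2}$.

Choose an admissible $\sigma=s_j\ge8C_j+j$ such that $\omega\ge16C_j^3$ on $[s_j-1,\infty)$. Each $\psi_i$ vanishes near $N_j$ for all but finitely many $j$. So we can take $\eps_i>0$ small enough that $\eps_i\|\psi_i\|_{C^2(N_j)}\le2^{-i}s_j^{-2}$ for all $j$. This fixes $g$.

Let $\Pi_j$ be the spectral projection of $P$ onto $[s_j^2-4C_j,s_j^2+4C_j]$. By \eqref{e:quasi}, $\|(1-\Pi_j)u\|\le1/4$. Hence $\|\chi\Pi_j\|\ge1/(2C_j)$. By Lemma \ref{l:cont}, the cutoff resolvent is holomorphic near large real $\sigma$. So Stone's formula gives
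\[
\frac1{4C_j^2}\le\|\chi\Pi_j\chi\|\le\frac{8C_j}\pi\max_{|\sigma-s_j|\le1}\|\chi R(\sigma)\chi\|.
\]
At a point $\sigma_j$ where the maximum is attained, $\|\chi R(\sigma_j)\chi\|\ge1/(16C_j^3)\ge1/\omega(\sigma_j)$. This proves Theorem \ref{t:ex}.

\end{document}
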